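\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A normal form for the linearized Gross-Pitaevskii evolution]
{On a Bogoliubov normal form for the Gross-Pitaevskii evolution \\ near the degree-one vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
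We give a short proof of the theorem of L\"uhrmann, Schlag, and Shahshahani on the spectrum and the $L^2$ growth of the equivariant Gross-Pitaevskii flow linearized at the degree-one vortex. A bounded change of variables turns the generator into a $2\times2$ matrix of functions of one selfadjoint operator. The theorem then follows from the spectral theorem, at all energies and with explicit constants. One assertion of the original statement needs a correction. The frequency-localized bound is uniform over intervals symmetric about zero, but not over all intervals. We determine exactly when it holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gross-Pitaevskii equation
\[
 i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0,\qquad (t,x)\in\R\times\R^2,
\]
has a stationary solution $\rho(r)e^{i\theta}$, the vortex of degree one. Its profile is smooth on $[0,\infty)$ and obeys
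\begin{equation}\label{eq:rho}
 \rho''+\frac{\rho'}{r}-\frac{\rho}{r^2}=\rho^3-\rho,\qquad \rho(0)=0,\qquad \rho(\infty)=1,\qquad \rho'>0,
\end{equation}
see \cite{CEQ,HH}. In particular $0<\rho<1$ for $r>0$. We use no other information about $\rho$.

\subsection{The linearized operator}

Insert $\Psi=\bigl(\rho+r^{-1/2}(f+ig)\bigr)e^{i\theta}$ with real $f(t,r)$, $g(t,r)$, and keep the linear terms. Then $(f,g)$ evolves under
\[
 \calL:=\begin{bmatrix}0&L_1\\-L_2&0\end{bmatrix},\qquad
 L_1:=L_0+\rho^2-1,\qquad L_2:=L_1+2\rho^2,\qquad L_0:=-\partial_r^2+\frac{3}{4r^2}.
\]
Let $X:=L^2((0,\infty);\bbC)$. The operator $L_0$ is essentially selfadjoint on $C_c^\infty(0,\infty)$, see \cite[Theorems X.7, X.8, X.10]{RS}. Hence its bounded perturbations $L_1$ and $L_2$ are selfadjoint on $\calD:=\{u\in X: L_0u\in X\}$ and have the same core. We regard $\calL$ as an operator in $X\times X$ with domain $\calD\times\calD$.

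\subsection{Main results}

For $z\notin\R$ write $R(z):=(i\calL-z)^{-1}$, which exists by part (i) below. For a bounded Borel set $I\subset\R$, $b>0$, and $t\in\R$, put
\begin{equation}\label{eq:EIb}
 E_I^b(t):=\frac{1}{2\pi i}\int_I\bigl[e^{-itz}R(z)-e^{-it\bar z}R(\bar z)\bigr]\ud\lambda,\qquad z=\lambda+ib .
\end{equation}
For an interval $I$, L\"uhrmann, Schlag, and Shahshahani \cite[Section 2.4]{LSS} define the frequency-localized evolution $e^{t\calL}P_I$ as the limit of \eqref{eq:EIb} for $b\to0+$, tested on compactly supported functions.\footnote{Their formula has $e^{itz}$ in place of $e^{-itz}$, which reverses time. All our statements hold for both signs of $t$.} If $I$ has endpoints $\alpha<\beta$, we set
\[
 d(I):=\min\{|\alpha|,|\beta|\},
\]
and we call $I$ \emph{symmetric} if $\alpha=-\beta$.

\begin{thm}\label{thm:main}
The following statements hold, with $t\in\R$ arbitrary.
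\begin{enumerate}[(i)]
\item $\spec(i\calL)=\R$.

\item $\calL$ is closed and generates a strongly continuous group with $\|e^{t\calL}\|\le e^{|t|}$.

\item $\jap{2t}\le\|e^{t\calL}\|\le 3+2|t|$.

\item Let $I$ be a bounded interval with $d(I)>0$. As $b\to0+$, the operators $E_I^b(0)$ converge strongly to a bounded operator $P_I$, and $E_I^b(t)$ converges strongly to the product $e^{t\calL}P_I$. One has
\begin{equation}\label{eq:upper}
 \|e^{t\calL}P_I\|\le
 \begin{cases}
  3+2|t| & \text{if $I$ is symmetric},\\
  3+d(I)^{-1} & \text{if } 0\notin I,\\
  3+2\max\{|t|,d(I)^{-1}\} & \text{in all cases}.
 \end{cases}
\end{equation}
Furthermore, for every compact set $J$ with $0\notin J$,
\begin{equation}\label{eq:compact}
 \limsup_{b\to0+}\|E_J^b(t)\|\le 3+2\dist(0,J)^{-1}.
\end{equation}

\item Let $I$ be a bounded interval that is not symmetric. If $d(I)>0$, then
\begin{equation}\label{eq:lower}
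 \|e^{t\calL}P_I\|\ge \tfrac13\, d(I)^{-1}.
\end{equation}
If $d(I)=0$, then $E_I^b(0)$ does not converge to a bounded operator, even when tested only on compactly supported functions.
\end{enumerate}
\end{thm}

Parts (i)--(iv) contain the main theorem of \cite{LSS}, except for one assertion that part (v) shows to be false. The March 2025 version of that paper states $\|e^{t\calL}P_I\|\le C\jap t$ with an absolute constant for \emph{all} intervals $I\subseteq[-\delta_0,\delta_0]$. At $t=0$ this fails for $I=[a,\delta_0]$ as $a\to0+$, and also for $I=[0,\delta_0]$. The proof in \cite[Section 6]{LSS} begins by reducing to $I=[-\delta_0,\delta_0]$. It then uses a cancellation between $\lambda$ and $-\lambda$, so the reduction does lose generality. By (iv) and (v), a family of intervals obeys the bound $C\jap t$ with a common constant if and only if the endpoints of its non-symmetric members stay away from zero.

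In the other respects Theorem~\ref{thm:main} is stronger than the original. It has no restriction to small energies, and it bounds the full group with the exact growth rate $2|t|$. It also answers the question in \cite[Appendix B]{LSS}: the strong limit defining $P_I$ exists precisely when $0$ is not an endpoint of $I$. We do not recover the description of the distorted Fourier basis, which is a further result of \cite{LSS} beyond its main theorem.

\subsection{Proof ideas and discussion}

\subsubsection{The normal form}
Linearizing at the constant solution $\Psi=1$ gives the operator $M(-\Delta)$, where
\begin{equation}\label{eq:M}
 M(h):=\begin{bmatrix}0&h\\-(h+2)&0\end{bmatrix},\qquad (iM(h))^2=\omega^2,\qquad \omega=\omega(h):=\sqrt{h(h+2)} .
\end{equation}
That case is elementary because the entries commute, whereas $L_1$ and $L_2$ do not. We show that $\calL$ is nevertheless similar to $M(H)$ for a selfadjoint operator $H\ge0$. We define $H$ by
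\[
 H(H+2)=L_2^{1/2}L_1L_2^{1/2}
\]
and build the similarity from $U=L_2^{1/2}(H+2)^{-1/2}$. Since $L_2$ and $H+2$ are both strictly positive and have the same domain, $U$ and $U^{-1}$ are bounded. This observation replaces the construction of Weyl solutions, the connection problem, and the oscillatory integral bounds in Sections 3--6 of \cite{LSS}.

\subsubsection{Growth and localization}
For small $h$, a function $F$ of the matrix $iM(h)$ has one entry that may be large. Its size is about $|F(\omega)-F(-\omega)|/\omega$. If $F(x)$ is $e^{-itx}$ times an even cutoff, this is at most $2|t|$. If the cutoff retains $\omega$ and removes $-\omega$, it equals $1/\omega$. These two cases account for parts (iii)--(v).

\subsection{References}

Non-real eigenvalues of $i\calL$ were excluded by Weinstein and Xin \cite{WX}. The closest works to ours are \cite{LSS} and the paper of Collot, Germain, and Pacherie \cite{CGP}, which also proves dispersive estimates. Both derive their $L^2$ bounds from an analysis of generalized eigenfunctions, as does \cite{LS} in the hyperbolic plane. We know of no earlier proof of the localized bounds that avoids this analysis.

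We use no result of these papers, but we borrow several ideas. The operator $L_2^{1/2}L_1L_2^{1/2}$ appears in \cite[Section 2.2]{LSS}, where it serves to show that the spectrum is real. The splitting behind (ii), the use of cutoffs and Duhamel's formula for the lower bound in (iii), and the role of $\sin(t\lambda)/\lambda$ also come from \cite{LSS}. Approximate eigenfunctions are used to prove $\R\subseteq\spec(i\calL)$ in \cite[Section 3]{CGP}.

Our change of variables is a variant of Bogoliubov's transformation \cite{Bog}. See \cite{GNT} for the constant solution and \cite{GS,NNS,Der} for non-commuting operators. In particular, Grech and Seiringer \cite{GS} diagonalize a trapped system with a spectral gap by means of similar products of square roots. Here there is no gap, and part (v) rules out a bounded diagonalization. This is why we stop at the matrix $M(H)$.

Reducing a Hamiltonian system to a selfadjoint one in its energy space goes back to M.~Krein, see \cite{KK}. Spectral projections for intervals whose endpoints avoid the critical points are part of Langer's theory of definitizable operators \cite{Lan}. In that language, $0$ is a singular critical point of $i\calL$ and $\infty$ is a regular one. Comparison of form domains is a known tool for proving regularity at $\infty$, see \cite{Cur}. Block operators for which this regularity fails are given in \cite{Kos}.

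\subsection{Organization of the paper}

Section~\ref{sec:spec} contains the normal form and the resulting functional calculus. Section~\ref{sec:stone} computes the limit of \eqref{eq:EIb}, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{app}, which the proof does not use, shows that the upper bounds also hold if the limit in \eqref{eq:EIb} is taken under the integral.

\subsection{Notation and conventions}

We write $\jap t=(1+t^2)^{1/2}$, and $\langle\cdot,\cdot\rangle$ is the Hermitian inner product. Inequalities between selfadjoint operators refer to their quadratic forms. Identities between unbounded operators include equality of domains. Besides the spectral theorem, we rely on three classical facts.
\begin{enumerate}[(A)]
\item \emph{Representation of forms} \cite[Theorem VI.2.23]{Kato}. If $\frakq$ is a densely defined closed symmetric form with $\frakq[u]\ge\|u\|^2$, then there is a selfadjoint $A\ge1$ with $\dom A=\dom\frakq$ and $\frakq[u]=\|Au\|^2$.
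\item \emph{Heinz inequality} \cite{Heinz}. Let $S,T\ge0$ be selfadjoint with $\dom T\subseteq\dom S$ and $\|Su\|\le\|Tu\|$ on $\dom T$. Then $\dom T^{1/2}\subseteq\dom S^{1/2}$ and $\|S^{1/2}u\|\le\|T^{1/2}u\|$ on $\dom T^{1/2}$.
\item \emph{Bounded perturbations} \cite[Section 3.1]{Pazy}. If $A$ is skew-adjoint and $B$ is bounded, then $A+B$ is closed on $\dom A$ and generates a strongly continuous group with $\|e^{t(A+B)}\|\le e^{\|B\||t|}$.
\end{enumerate}

\section{Spectral properties of the linearized operator}\label{sec:spec}

\subsection{Basics}

We start with lower bounds for the two scalar operators.

\begin{lemma}\label{lem:pos}
$L_1\ge0$ and $L_2\ge1$.
\end{lemma}

\begin{proof}
For smooth $w>0$ on $(0,\infty)$ and $u\in C_c^\infty(0,\infty)$, integration by parts gives Jacobi's identity
\[
 \langle L_ju,u\rangle=\int_0^\infty w^2\,\bigl|(u/w)'\bigr|^2\ud r+\int_0^\infty\frac{L_jw}{w}\,|u|^2\ud r .
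\]
As $C_c^\infty(0,\infty)$ is a core, it suffices to find $w_1,w_2>0$ with $L_1w_1\ge0$ and $L_2w_2\ge w_2$ pointwise. By \eqref{eq:rho}, $w_1:=\sqrt r\rho$ satisfies $L_1w_1=0$, and hence $L_2w_1=2\sqrt r\rho^3$.

Let $\Delta_1:=\partial_r^2+r^{-1}\partial_r-r^{-2}$. From $\Delta_1\,r\partial_r=(r\partial_r+2)\Delta_1$ and \eqref{eq:rho} we get
\[
 \Delta_1(r\rho')=(3\rho^2-1)\,r\rho'+2(\rho^3-\rho),
\]
that is, $L_2(\sqrt r\,r\rho')=2\sqrt r(\rho-\rho^3)$. So $w_2:=\sqrt r(\rho+r\rho')>0$ satisfies $L_2w_2=2\sqrt r\rho$. Finally, $r^2\rho'-r\rho$ vanishes at $r=0$ and has derivative $r^2(\rho^3-\rho)\le0$. Thus $r\rho'\le\rho$, which gives $L_2w_2\ge w_2$.
\end{proof}

\subsection{The normal form}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:normal}
There exist a selfadjoint operator $H\ge0$ with domain $\calD$ and a bounded invertible operator $U$ on $X$ such that $\|U\|\le1$, $\|U^{-1}\|\le\sqrt3$, and
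\begin{equation}\label{eq:LU}
 U^*L_1U=H,\qquad L_2=U(H+2)U^* .
\end{equation}
Consequently,
\begin{equation}\label{eq:normal}
 \calL=VM(H)V^{-1},\qquad V:=\begin{bmatrix}(U^*)^{-1}&0\\0&U\end{bmatrix},\qquad \|V\|\,\|V^{-1}\|\le3 .
\end{equation}
\end{prop}

\begin{proof}
Since $L_2-L_1=2\rho^2$ is bounded, $L_1^{1/2}$ and $L_2^{1/2}$ have a common domain $\calQ$. For $u\in\calD$ we have $L_2^{1/2}u\in\calQ$, so we may define
\[
 \frakq[u]:=\|L_1^{1/2}L_2^{1/2}u\|^2+\|u\|^2=\|L_2u\|^2-2\|\rho L_2^{1/2}u\|^2+\|u\|^2 .
\]
From $0\le\rho\le1$ and $L_2\ge1$ we obtain
\begin{equation}\label{eq:qbounds}
 \|(L_2-1)u\|^2\le\frakq[u]\le\|2L_2u\|^2 .
\end{equation}
Together with $\frakq[u]\ge\|u\|^2$, this shows that $\frakq[u]^{1/2}$ is equivalent to the graph norm of $L_2$. Hence $\frakq$ is closed on $\calD$. By (A), there is a selfadjoint $H\ge0$ with domain $\calD$ such that $\frakq[u]=\|(H+1)u\|^2$.

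Apply (B) to both inequalities in \eqref{eq:qbounds}. This gives $\dom H^{1/2}=\calQ$ and $L_2-1\le H+1\le2L_2$. Using $L_2\ge1$ once more, we find
\begin{equation}\label{eq:compare}
 L_2\le H+2\le3L_2 .
\end{equation}
Now set $U:=L_2^{1/2}(H+2)^{-1/2}$, a composition of bijections $X\to\calQ\to X$. By \eqref{eq:compare}, $\frac13\|v\|^2\le\|Uv\|^2\le\|v\|^2$ for all $v\in X$.

Multiplying $L_2^{-1/2}=(H+2)^{-1/2}U^{-1}$ on the left by its adjoint yields
\[
 L_2^{-1}=(U^*)^{-1}(H+2)^{-1}U^{-1}.
\]
Taking inverses proves the second identity in \eqref{eq:LU}. For the first, let $v\in X$ and $u:=(H+2)^{-1/2}v$. The three conditions $Uv\in\calQ$, $u\in\calD$, and $v\in\calQ$ are equivalent. When they hold,
\[
 \|L_1^{1/2}Uv\|^2=\frakq[u]-\|u\|^2=\|(H+1)u\|^2-\|u\|^2=\|H^{1/2}v\|^2,
\]
because $(h+1)^2-1=h(h+2)$. Thus the nonnegative selfadjoint operators $U^*L_1U$ and $H$ have the same closed quadratic form, so they coincide. Multiplying out the matrices gives \eqref{eq:normal}.
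\end{proof}

\subsection{Functions of the linearized operator}

Let $\calF$ be the algebra of bounded Borel functions $F\colon\R\to\bbC$ that are differentiable at $0$. For $F\in\calF$ and $\omega>0$ put
\[
 F_{\rm e}(\omega):=\frac{F(\omega)+F(-\omega)}{2},\qquad
 F_{\rm o}(\omega):=\frac{F(\omega)-F(-\omega)}{2\omega},\qquad
 [F]:=2\sup_{\omega>0}|F_{\rm o}(\omega)|<\infty,
\]
and let $F_{\rm e}(0):=F(0)$, $F_{\rm o}(0):=F'(0)$. In view of \eqref{eq:M}, the usual function $F$ of the matrix $iM(h)$ is
\begin{equation}\label{eq:FM}
 F(iM(h))=F_{\rm e}(\omega)+F_{\rm o}(\omega)\,iM(h),\qquad \omega=\omega(h),\quad h\ge0 .
\end{equation}
This expression is linear and multiplicative in $F$. We substitute $H$ for $h$ in each entry and define
\[
 F(i\calL):=V\,F(iM(H))\,V^{-1}.
\]

\begin{lemma}\label{lem:calc}
The map $F\mapsto F(i\calL)$ is an algebra homomorphism from $\calF$ to the bounded operators on $X\times X$, and
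\begin{equation}\label{eq:calc}
 \|F(i\calL)\|\le3\sup|F|+[F].
\end{equation}
If $F_n,F\in\calF$, $F_n\to F$ pointwise, $F_n'(0)\to F'(0)$, and $\sup|F_n|+[F_n]$ is bounded, then $F_n(i\calL)\to F(i\calL)$ strongly.
\end{lemma}

\begin{proof}
Split \eqref{eq:FM} as
\[
 F(iM(h))=\begin{bmatrix}F_{\rm e}&ihF_{\rm o}\\-ihF_{\rm o}&F_{\rm e}\end{bmatrix}
 +\begin{bmatrix}0&0\\-2iF_{\rm o}&0\end{bmatrix}.
\]
The first matrix is normal, with eigenvalues $F_{\rm e}\pm hF_{\rm o}$. As $0\le h\le\omega$, these are convex combinations of $F(\omega)$ and $F(-\omega)$. So this matrix has norm at most $\sup|F|$, and it contributes at most $3\sup|F|$ to $\|F(i\calL)\|$. The second matrix contributes the single entry $-2iUF_{\rm o}(\omega(H))U^*$, whose norm is at most $[F]$. This proves \eqref{eq:calc}. It also shows that the entries of \eqref{eq:FM} are bounded by $\sup|F|+[F]$. The other claims therefore follow from the bounded Borel calculus of $H$ and dominated convergence.
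\end{proof}

\subsection{The spectrum and the evolution}

Fix $\zeta\in C_c^\infty(1,2)$ with $\|\zeta\|=1$. For $\xi\ge0$ consider the unit vectors $u_n(r):=n^{-1/2}\zeta(r/n)e^{i\xi r}$. We have $\|u_n''+\xi^2u_n\|\to0$, and both $r^{-2}$ and $1-\rho^2$ tend to zero uniformly on $[n,2n]$. Hence
\begin{equation}\label{eq:weyl}
 \bigl\|\calL(u_n\mathbf v)-u_nM(\xi^2)\mathbf v\bigr\|\to0\quad\text{as }n\to\infty,
\end{equation}
uniformly for $\mathbf v$ in bounded subsets of $\bbC^2$.

\begin{lemma}\label{lem:spec}
One has $\spec(i\calL)=\R$ and $\spec(H)=[0,\infty)$. For $z\notin\R$, $R(z)=F(i\calL)$ with $F(x)=(x-z)^{-1}$.
\end{lemma}

\begin{proof}
For $z\notin\R$ and this $F$, formula \eqref{eq:FM} reads
\begin{equation}\label{eq:res}
 (iM(h)-z)^{-1}=\frac{z+iM(h)}{h(h+2)-z^2}.
\end{equation}
Since $z^2\notin[0,\infty)$, the entries are $O((1+h)^{-1})$ on $[0,\infty)$. Substituting $H$ therefore gives a bounded operator with range in $\calD\times\calD$ that inverts $iM(H)-z$ from both sides. By \eqref{eq:normal}, $z\notin\spec(i\calL)$ and $R(z)=F(i\calL)$.

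Every $\lambda\in\R$ is an eigenvalue of $iM(\xi^2)$ if $\xi$ is chosen so that $\omega(\xi^2)=|\lambda|$. Taking for $\mathbf v$ in \eqref{eq:weyl} a corresponding eigenvector, we see that $\lambda\in\spec(i\calL)$.

Finally, suppose that some $h_0\ge0$ lies outside $\spec(H)$. For the real number $z=\omega(h_0)$, the denominator in \eqref{eq:res} is $(h-h_0)(h+h_0+2)$. The entries are then $O((1+h)^{-1})$ on $\spec(H)$, so $z\notin\spec(i\calL)$ as before. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:group}
The operator $\calL$ is closed and generates a strongly continuous group with $\|e^{t\calL}\|\le e^{|t|}$. One has $e^{t\calL}=F(i\calL)$ with $F(x)=e^{-itx}$, and $\jap{2t}\le\|e^{t\calL}\|\le3+2|t|$.
\end{lemma}

\begin{proof}
With $L:=L_1+\rho^2$ we have
\[
 \calL=\begin{bmatrix}0&L\\-L&0\end{bmatrix}-\rho^2\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The first term is skew-adjoint on $\calD\times\calD$, and the second has norm at most $1$. So (C) gives the first assertion.

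For $F(x)=e^{-itx}$ we have $F(iM(h))=e^{tM(h)}$ and $[F]=2|t|$. The entries of $e^{tM(h)}$ are thus bounded in $h$, locally uniformly in $t$. By dominated convergence, $\Phi(t)=e^{tM(H)}\Phi_0$ is a classical solution of $\partial_t\Phi=M(H)\Phi$ for each $\Phi_0\in\calD\times\calD$. Now \eqref{eq:normal} and the uniqueness of classical solutions for a generator give $e^{t\calL}=F(i\calL)$. The upper bound follows from \eqref{eq:calc}.

For the lower bound take $\xi=0$ and $\mathbf v(s):=(1,-2s)$, which solves $\mathbf v'=M(0)\mathbf v$. By Duhamel's formula and \eqref{eq:weyl},
\[
 e^{t\calL}\bigl(u_n\mathbf v(0)\bigr)-u_n\mathbf v(t)
 =\int_0^te^{(t-s)\calL}\bigl[\calL(u_n\mathbf v(s))-u_nM(0)\mathbf v(s)\bigr]\ud s\longrightarrow0 .
\]
Hence $\|e^{t\calL}\|\ge|\mathbf v(t)|=\jap{2t}$.
\end{proof}

\section{A Stone-type formula}\label{sec:stone}

We now express \eqref{eq:EIb} through the Poisson integral
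\[
 p_b(x):=\frac1\pi\int_I\frac{b}{(x-\lambda)^2+b^2}\ud\lambda,\qquad 0\le p_b\le1 .
\]
For an interval $I$, let $\chi_I$ equal $1$ in the interior of $I$, $\frac12$ at its endpoints, and $0$ elsewhere.

\begin{prop}\label{prop:stone}
Let $I$ be a bounded Borel set. Then $E_I^b(0)=p_b(i\calL)$, and for each $t\in\R$,
\begin{equation}\label{eq:stone}
 \bigl\|E_I^b(t)-e^{t\calL}p_b(i\calL)\bigr\|\to0\quad\text{as }b\to0+ .
\end{equation}
If $I$ is an interval with $d(I)>0$, then $E_I^b(t)\to e^{t\calL}\chi_I(i\calL)$ strongly.
\end{prop}

\begin{proof}
For $z=\lambda+ib$ we have
\[
 \frac1{2\pi i}\Bigl(\frac1{x-z}-\frac1{x-\bar z}\Bigr)=\frac1\pi\,\frac{b}{(x-\lambda)^2+b^2}.
\]
For fixed $b$, the entries of \eqref{eq:res} are bounded uniformly in $h\ge0$ and $\lambda\in I$. So $E_I^b(0)=p_b(i\calL)$ by Lemma~\ref{lem:spec} and Fubini's theorem.

The strong derivative of $s\mapsto e^{-i(t-s)z}e^{s\calL}R(z)$ is $-ie^{-i(t-s)z}e^{s\calL}$. Therefore
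\[
 e^{-itz}R(z)=e^{t\calL}R(z)+G(z),\qquad G(z):=i\int_0^te^{-i(t-s)z}e^{s\calL}\ud s .
\]
The operator-valued function $G$ is entire. Hence $\|G(z)-G(\bar z)\|\to0$ uniformly for $\lambda\in I$, which proves \eqref{eq:stone}.

Now let $I$ be an interval with endpoints $\alpha<\beta$ and $d:=d(I)>0$. Then $p_b\to\chi_I$ pointwise. For $|x|\le d/2$,
\[
 |p_b'(x)|=\frac1\pi\Bigl|\frac{b}{(x-\alpha)^2+b^2}-\frac{b}{(x-\beta)^2+b^2}\Bigr|\le\frac{4b}{\pi d^2}.
\]
Thus $p_b'(0)\to0=\chi_I'(0)$ and $[p_b]\le\max\{8b/(\pi d^2),2/d\}$. Lemma~\ref{lem:calc} gives $p_b(i\calL)\to\chi_I(i\calL)$ strongly, and the last claim follows from \eqref{eq:stone}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:spec} gives (i), and Lemma~\ref{lem:group} gives (ii) and (iii).

\medskip
\noindent\underline{The upper bounds in (iv).}
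Let $d:=d(I)>0$. Proposition~\ref{prop:stone} yields the convergence statements with $P_I=\chi_I(i\calL)$. By Lemmas~\ref{lem:calc} and~\ref{lem:group},
\begin{equation}\label{eq:F}
 e^{t\calL}P_I=F(i\calL),\qquad F(x):=e^{-itx}\chi_I(x),
\end{equation}
so that $\|e^{t\calL}P_I\|\le3+[F]$. Whenever $\chi_I(\omega)=\chi_I(-\omega)$, we have
\[
 \frac{|F(\omega)-F(-\omega)|}{\omega}\le\frac{2|\sin(t\omega)|}{\omega}\le2|t| .
\]
If $I$ is symmetric, this applies to all $\omega>0$, and $[F]\le2|t|$. For general $I$ it applies to $\omega<d$, while for $\omega\ge d$ the left-hand side is at most $2/d$. If $0\notin I$, then at most one of $F(\pm\omega)$ is nonzero and both vanish for $\omega<d$, so $[F]\le1/d$. This proves \eqref{eq:upper}.

Next let $J$ be compact, let $0<a<\dist(0,J)$, and let $p_b$ be the Poisson integral of $J$. Both $p_b$ and $p_b'$ tend to zero uniformly on $[-a,a]$. Hence $\limsup_{b\to0+}[e^{-itx}p_b]\le2/a$. By \eqref{eq:calc} and \eqref{eq:stone}, the left-hand side of \eqref{eq:compact} is at most $3+2/a$. Let $a\to\dist(0,J)$.

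\medskip
\noindent\underline{The lower bounds in (v).}
For any $F\in\calF$, the lower left entry of $F(i\calL)$ is
\begin{equation}\label{eq:entry}
 -iU\,m_F(H)\,U^*,\qquad m_F(h):=(h+2)F_{\rm o}(\omega(h)).
\end{equation}
In particular, $\|F(i\calL)\|\ge\frac13\|m_F(H)\|$.

Suppose that $I$ is not symmetric, and let $d:=d(I)\ge0$. For $\varepsilon>0$ let $\Pi_\varepsilon$ be the spectral projection of $H$ for the open interval
\[
 K_\varepsilon:=\{h>0: d<\omega(h)<d+\varepsilon\}.
\]
It is nonzero because $\spec(H)=[0,\infty)$. If $\varepsilon$ is small and $h\in K_\varepsilon$, then one of the numbers $\chi_I(\pm\omega)$ is $1$ and the other is $0$.

If $d>0$, take $F$ as in \eqref{eq:F}. On $K_\varepsilon$ we get $|m_F|=(h+2)/(2\omega)\ge1/(d+\varepsilon)$. Hence $\|m_F(H)\|\ge1/(d+\varepsilon)$, and $\varepsilon\to0$ gives \eqref{eq:lower}.

If $d=0$, we may assume $I=[0,\beta]$, since reflecting $I$ only changes the sign of $m_{p_b}$. Then $p_b(\omega)\ge p_b(-\omega)$ for $\omega\ge0$, so $m_{p_b}\ge0$. On $K_\varepsilon$ we have $m_{p_b}\to(h+2)/(2\omega)\ge1/\varepsilon$. By \eqref{eq:entry} and Fatou's lemma, every $f\in X$ satisfies
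\[
 \liminf_{b\to0+}\bigl|\bigl\langle E_I^b(0)(f,0),(0,f)\bigr\rangle\bigr|
 =\liminf_{b\to0+}\bigl\langle m_{p_b}(H)U^*f,U^*f\bigr\rangle
 \ge\varepsilon^{-1}\|\Pi_\varepsilon U^*f\|^2 .
\]
Suppose the left-hand side were at most $C\|f\|^2$ for all compactly supported $f$. By density, $\|\Pi_\varepsilon U^*\|^2\le C\varepsilon$. But $\|\Pi_\varepsilon U^*\|^2\ge\|U^{-1}\|^{-2}\ge\frac13$, a contradiction for small $\varepsilon$.
\end{proof}

\appendix

\section{The jump of the resolvent}\label{app}

In \cite{LSS} the localized evolution is also written with the limit $b\to0+$ taken under the integral in \eqref{eq:EIb}, and the two expressions are shown to agree at small energies. We neither use nor reprove that equality. The second expression obeys the upper bounds of Theorem~\ref{thm:main}\,(iv) in any case, for the following reason.

Fix $\phi,\psi\in X\times X$ and $\varepsilon>0$. By Lemma~\ref{lem:calc}, $\nu(S):=\langle\mathbf 1_S(i\calL)\phi,\psi\rangle$ is a finite complex measure on $\{|x|>\varepsilon\}$. By Lemma~\ref{lem:spec}, $\langle R(z)\phi,\psi\rangle$ differs from $\int(x-z)^{-1}\ud\nu(x)$ by a function that is analytic off $[-\varepsilon,\varepsilon]$. The Poisson integral of a finite measure converges almost everywhere to the density of its absolutely continuous part, by Fatou's theorem.

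The maps $h\mapsto\pm\omega(h)$ are diffeomorphisms for $h>0$. So the absolutely continuous part of $\nu$ is obtained by inserting the projection $\Pi_{\rm ac}$ onto the absolutely continuous subspace of $H$. With $F$ as in \eqref{eq:F} and $F_\varepsilon:=F\,\mathbf 1_{\{|x|>\varepsilon\}}$, we conclude that
\[
 \frac1{2\pi i}\int_{I\setminus[-\varepsilon,\varepsilon]}e^{-it\lambda}
 \bigl\langle[R(\lambda+i0)-R(\lambda-i0)]\phi,\psi\bigr\rangle\ud\lambda
 =\bigl\langle VF_\varepsilon(iM(H))\Pi_{\rm ac}V^{-1}\phi,\psi\bigr\rangle .
\]
The orthogonal projection $\Pi_{\rm ac}$ does not affect the proof of \eqref{eq:calc}, and $[F_\varepsilon]\le[F]$. Hence the bounds \eqref{eq:upper} hold for this form, uniformly in $\varepsilon$. For a compact set $J$ with $0\notin J$, the same argument with $F=e^{-itx}\mathbf 1_J$ gives the bound in \eqref{eq:compact}.

\end{document}
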